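\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{{\mathbb R}}
\def\P{{\mathbb P}}

\title{\bf The Maximal Number of Nash Equilibria of Multiplayer Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the maximal number of Nash equilibria, of arbitrary support, of a generic $n$-player game with $d+1$ strategies per player. For every fixed $n\geq 31$, we prove that this number is $n^{nd}$ up to a factor polynomial in $d$. Thus the upper bound that counts all complex solutions on all supports is sharp up to such a factor. For every $n\geq 3$, we prove the corresponding statement for the equilibria in which a small positive proportion of the strategies is not played. The main tool is an encoding of parabolas by bilinear equations which loses only a polynomial factor of the B\'ezout number.
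\end{abstract}

\section{Introduction}

Every finite game has a Nash equilibrium \cite{Nash}, and a generic game has a finite and odd number of them \cite{Wilson,Harsanyi}. A basic question is how large this number can be. For totally mixed equilibria, algebraic geometry gives the answer. These equilibria solve a multilinear system on a product of projective spaces, and McKelvey and McLennan \cite{MM} showed that all the complex solutions of this system can be real and positive (see also \cite[Chapter 6]{CBMS} and \cite{APS}). For $n$ players with $d+1$ strategies each, the resulting number has exponential order $(n-1)^{nd}$ as $d$ grows.\\

Much less is known about the maximal number $\mu(n,d)$ of \emph{all} equilibria. Vidunas \cite{Vidunas} obtained an upper bound by adding the McKelvey--McLennan numbers over all supports. This bound has exponential order $n^{nd}$. It ignores two families of inequalities: the probabilities must be positive, and no unused strategy may be profitable. To approach the bound, one game has to satisfy both families on exponentially many supports at once. For two players this is impossible. The Upper Bound Theorem for polytopes \cite{McMullen} lowers the bound from $4^d$ to $O(2.6^d)$ \cite{Keiding}, and von Stengel \cite{vS} constructed games with about $(1+\sqrt2)^d/\sqrt d$ equilibria. See \cite{ITS1,ITS2} for recent work on this case. For binary choices, Hertling and Vuji\'c \cite{HV} reached more than half of the bound of Vidunas, and the exact maximum is known for at most four players (see \cite{KKV} and the references there). To our knowledge, the exponential growth rate of $\mu(n,d)$ in $d$ has not been determined for any $n\geq2$.\\

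In this paper we determine it for all $n\geq 31$. Our starting point is the universality of equilibria. Datta \cite{Datta} for Nash equilibria, and Portakal and Sendra--Arranz \cite[Section 4.2]{PS} for conditional independence equilibria, encode real algebraic varieties in games by means of auxiliary variables that compute powers. Squares are what one needs to escape from the convexity behind the Upper Bound Theorem. However, these encodings are not designed to preserve the degree. In a system with the maximal number of solutions, each equation multiplies the count by about $n-1$, whereas an equation that defines an auxiliary variable multiplies it by one. We need linearly many squares, so the loss would be exponential. We show that it can be avoided if one does not prescribe which of the squaring operations succeed, and that this weaker form of universality is enough to control both families of inequalities.\\

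The paper is organized as follows. In Section~\ref{sec:systems} we recall the upper bound and reduce the construction of games to that of certain polynomial systems (Lemma~\ref{lem:game}). In Section~\ref{sec:parabolas} we encode products of parabolas by bilinear equations (Theorem~\ref{thm:encoding} and Lemma~\ref{lem:paths}). In Section~\ref{sec:max} we use the parabolas to satisfy the inequalities of one player (Proposition~\ref{prop:player}), and we put the players together. This gives our two main results.

\begin{theorem*}[Theorem~\ref{thm:main}]
For every $n\geq 31$ there is a constant $C$ such that, for all large $d$,
\[
d^{-C}\,n^{nd}\;\leq\;\mu(n,d)\;\leq\; n^n\, n^{nd}.
\]
\end{theorem*}

\begin{theorem*}[Theorem~\ref{thm:support}]
Let $n\geq 3$ and $0<\kappa<1/126$, and put $K=\lfloor\kappa d\rfloor$. The maximal number of equilibria of a generic game in which every player leaves exactly $K$ strategies unused is
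\[
\left(\binom dK (n-1)^{d-K}\right)^{n}
\]
up to a factor polynomial in $d$.
\end{theorem*}

Both statements are false for two players (Remark~\ref{rem:two}). We do not determine the growth rate of $\mu(n,d)$ for $2\leq n\leq 30$.

\section{Nash equilibria and polynomial systems}\label{sec:systems}

\subsection{Regular equilibria and the upper bound}

Throughout the paper, $n$ is fixed, $q=n-1$, and $[m]=\{1,\ldots,m\}$. For positive quantities depending on $d$, we write $A\gtrsim A'$ if $A\geq d^{-C}A'$ for some constant $C$ and all large $d$. Constants may depend on $n$ and $\kappa$. We use the following consequence of Stirling's formula. If $\pi_1,\ldots,\pi_r$ are fixed positive numbers with sum one, $e=e_1+\cdots+e_r$ is of order $d$, and $e_s=\pi_se+O(\sqrt d)$, then
\begin{equation}\label{eq:stirling}
\binom{e}{e_1,\ldots,e_r}\gtrsim \pi_1^{-e_1}\cdots\pi_r^{-e_r}.
\end{equation}

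A polynomial system is \emph{square} if it has as many equations as unknowns. A \emph{simple solution} of a square system is a real solution at which the Jacobian matrix is invertible. By the implicit function theorem, any finite set of simple solutions persists under small perturbations of the coefficients, together with any finitely many strict inequalities that they satisfy. We use this fact constantly.

We consider games with $n$ players, each with the strategies $0,1,\ldots,d$, and with payoff tensors $X^{(1)},\ldots,X^{(n)}$. Their mixed strategy profiles are the nonnegative points of $(\P^d)^n$. A Nash equilibrium is \emph{regular} if every unused strategy is strictly worse than the used ones, and the equilibrium is a simple solution of the indifference equations on its support. A game is \emph{generic} if all its equilibria are regular. Almost all games are generic \cite{Harsanyi}.

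Let $\mu(n,d)$ be the maximal number of equilibria of a generic game. Let $\mu_K(n,d)$ be the maximal number of those in which every player leaves exactly $K$ strategies unused. Regular equilibria persist, with the same support, under small changes of the payoffs. Hence both numbers can also be computed by counting regular equilibria of arbitrary games.

\begin{proposition}[{\cite{MM,Vidunas}}]\label{prop:upper}
We have
\[
\mu_K(n,d)\leq\left(\binom{d+1}{K}q^{d-K}\right)^n\qquad\text{and}\qquad \mu(n,d)\leq n^{n(d+1)}.
\]
\end{proposition}
\begin{proof}
Fix a support in which player $i$ uses $e_i+1$ strategies. By the multihomogeneous B\'ezout theorem, the number of regular equilibria with this support is at most the coefficient of $\prod_i h_i^{e_i}$ in $\prod_i(\sum_{j\neq i}h_j)^{e_i}$. This is at most $q^{e_1+\cdots+e_n}$. Now add over the supports and use $\sum_K\binom{d+1}{K}q^{d-K}\leq n^{d+1}$.
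\end{proof}

\subsection{Game systems}

We give each player $i$ a vector of variables $z^{(i)}\in\R^d$. A polynomial in these variables is \emph{multi-affine} if it has degree at most one in each vector $z^{(i)}$. We also introduce \emph{slack variables} $w^{(i)}\in\R^d$. A \emph{game system} is a square system of the form
\begin{equation}\label{eq:gamesystem}
Y_{i,a}(z^{(i)})\,w^{(i)}_a=0,\qquad G_{i,a}(z)=L_{i,a}(w^{(i)})\qquad(i\in[n],\ a\in[d]),
\end{equation}
where $Y_{i,a}$ is affine, $L_{i,a}$ is linear and possibly zero, and $G_{i,a}$ is multi-affine and does not involve $z^{(i)}$. We say that the equations $G_{i,a}=L_{i,a}$ are \emph{assigned} to player $i$. A solution is \emph{admissible} if it is simple and $Y_{i,a}+w_a^{(i)}>0$ for all $i$ and $a$.

\begin{lemma}\label{lem:game}
If a game system has $S$ admissible solutions, then there is a game with $S$ corresponding regular equilibria. In each of them, the unused strategies of player $i$ are the $a\in[d]$ with $w_a^{(i)}>0$.
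\end{lemma}
\begin{proof}
After a small perturbation, the maps $Y_i=(Y_{i,a})_a$ and $L_i=(L_{i,a})_a$ from $\R^d$ to $\R^d$ are invertible. The admissible solutions persist, and the same slack variables are positive. Take $y^{(i)}=Y_i(z^{(i)})$ as new coordinates and eliminate $w^{(i)}$. The system becomes $y^{(i)}_aW_{i,a}(y)=0$, where $W_i=L_i^{-1}G_i$ is multi-affine and does not involve $y^{(i)}$. Put $y_0^{(i)}=1$ and $W_{i,0}=0$, and define the payoffs by
\[
\sum_{(j_l)_{l\neq i}}X^{(i)}_{j_1\cdots a\cdots j_n}\prod_{l\neq i}y^{(l)}_{j_l}=-W_{i,a}(y)\qquad(0\leq a\leq d).
\]
Given an admissible solution, let player $i$ use the mixed strategy proportional to $(1,y^{(i)})\geq0$. The payoff of strategy $a$ is then a positive multiple of $-W_{i,a}$. It is zero for the used strategies and negative for the others. Since the solution is simple, this is a regular equilibrium. Distinct solutions give distinct equilibria.
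\end{proof}

The next lemma is a relative version of the product construction of McKelvey and McLennan \cite{MM}. It multiplies the number of solutions without changing the number of equations.

\begin{lemma}\label{lem:merge}
Suppose that a square system has $S$ simple solutions in an open set $U$. Suppose that it contains $r$ blocks of multi-affine equations, of sizes $e_1,\ldots,e_r$, and that different blocks involve disjoint sets of players. Then these blocks can be replaced by $e=e_1+\cdots+e_r$ multi-affine equations, involving only the same players, so that the new system has at least $\binom{e}{e_1,\ldots,e_r}S$ simple solutions in $U$.
\end{lemma}
\begin{proof}
Let $G_{s,0}=\cdots=G_{s,e_s-1}=0$ be the $s$th block. For small $\varepsilon>0$, put $\phi_s(t)=\varepsilon t^{e_s}+\sum_lG_{s,l}t^l$. The new equations are $\phi_1(a)\cdots\phi_r(a)=0$ for $a\in[e]$. Fix a partition of $[e]$ into sets $I_1,\ldots,I_r$ of sizes $e_1,\ldots,e_r$. The equations $\phi_s(a)=0$ for $a\in I_s$ are linearly equivalent to $\phi_s(t)=\varepsilon\prod_{a\in I_s}(t-a)$. This is a small perturbation of the $s$th block, so we obtain $S$ simple solutions in $U$. At these solutions $\phi_s(a)\neq0$ for $a\notin I_s$. Hence they are simple solutions of the new system, and they determine the partition.
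\end{proof}

We refer to this operation as \emph{merging} the blocks.

\section{Encoding parabolas by bilinear equations}\label{sec:parabolas}

In this section we replace the equations of a product of parabolas by bilinear equations with nearly the maximal number of solutions. Fix $M\geq1$ and $\delta>0$, and let $\alpha,\beta\in\R^M$. For $P\subseteq[M]$ and $\sigma\in\{\pm1\}^{[M]\setminus P}$, consider the equations
\[
\Pi_{P,\sigma}:\qquad \alpha_k=\beta_k^2\quad(k\in[M]),\qquad \beta_k=\sigma_k\delta\quad(k\notin P).
\]
They define a product of $|P|$ parabolas and $M-|P|$ points. For a positive odd integer $B$ and $1\leq p\leq M$, let $N(M,B,p)$ be the number of integer sequences
\begin{equation}\label{eq:sequence}
0=b_0\leq b_1\leq\cdots\leq b_{2M}=B
\end{equation}
for which exactly $p$ indices $k\in[M]$ have $b_{2k-2}$ even and $b_{2k}$ odd.

\begin{theorem}\label{thm:encoding}
Let $\Psi$ be a system of polynomial equations in $\alpha$, $\beta$ and further variables $z$, and let $U$ be an open set in the space of these variables. Suppose that, for all $(P,\sigma)$ with $|P|=p$, the system $\Pi_{P,\sigma}\cup\Psi$ is square and has at least $S$ simple solutions in $U$. Put $D=B+2M-1$ and introduce variables $x\in\R^B$ and $u\in\R^{p-1}$. Then there are polynomials $F_1,\ldots,F_D$, affine in $x$ and affine in $(\alpha,\beta,u)$, and not involving $z$, such that $\{F_1=\cdots=F_D=0\}\cup\Psi$ is square and has at least
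\[
2^{-p}\,N(M,B,p)\,S
\]
simple solutions with $(\alpha,\beta,z)\in U$. The same polynomials can be used for any given finite collection of such pairs $(\Psi,U)$.
\end{theorem}

The proof is a degeneration in the style of Viro's method \cite{Viro,HS}, indexed by lattice paths. We choose a lifting that is not generic, so that the two ways around certain unit squares give a single quadratic equation.

\begin{proof}
For $k\in[M]$, define the affine forms
\[
\tau_k^{\pm}=\alpha_k\mp2\delta\beta_k+\delta^2,\qquad \ell_k=\alpha_k-\delta^2,\qquad \ell_k'=\ell_k+\sum_{l=1}^{p-1}u_lk^{l-1},
\]
and put $\ell_0'=\ell_{M+1}=1$. The lines $\tau_k^\pm=0$ are tangent to the $k$th parabola at $\beta_k=\pm\delta$, and $\ell_k=0$ joins these two points. We have
\begin{equation}\label{eq:conic}
\tau_k^+\tau_k^--\ell_k^2=4\delta^2(\alpha_k-\beta_k^2).
\end{equation}
For $0\leq b\leq B$ and $0\leq j\leq 2M$, define $m_{b,j}$ by the table
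\[
\begin{array}{c|cc}
 & b\text{ even}& b\text{ odd}\\ \hline
j=2k-1&\tau_k^+&\tau_k^-\\
j=2k&\ell_k'&\ell_{k+1}
\end{array}
\]
For even $b<B$ and $k\in[M]$, the \emph{cell} $(b,k)$ is the unit square with opposite corners $(b,2k-1)$ and $(b+1,2k)$. We attach to it the matrix
\[
Q_{b,k}=\begin{pmatrix}m_{b,2k-1}&m_{b+1,2k-2}\\ m_{b,2k}&m_{b+1,2k-1}\end{pmatrix}=\begin{pmatrix}\tau_k^+&\ell_k\\ \ell_k'&\tau_k^-\end{pmatrix}.
\]
Each pair of indices of $m$ occurs in at most one of these matrices.

We view a sequence \eqref{eq:sequence} as a lattice path from $(0,1)$ to $(B,2M)$, with unit steps to the right and upwards, whose vertical steps start at the points $(b_j,j)$ for $1\leq j<2M$. We only consider the paths counted by $N(M,B,p)$. A path \emph{crosses} the cell $(b,k)$ if it contains both corners above, that is, if
\[
b_{2k-2}\leq b\leq b_{2k-1}\leq b+1\leq b_{2k}.
\]
This holds for at most one cell for each $k$. Two paths are \emph{equivalent} if they differ only in the way they go around the cells that they cross. A class of paths crossing $r$ cells has $2^r$ elements. The \emph{system of the class} consists of $\Psi$, the equation $\det Q_{b,k}=0$ for each crossed cell, and the equation $m_{b,j}=0$ for each vertical step starting at $(b,j)$ that is not a side of a crossed cell.

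\medskip\noindent\emph{Step 1: the system of a class.} For each $k\in[M]$, this system contains $\tau_k^+\tau_k^--\ell_k\ell_k'=0$ if a cell $(b,k)$ is crossed, and one of the equations $\tau_k^\pm=0$ otherwise. In addition, it contains $\ell_k=0$ if $b_{2k-2}$ is odd, and $\ell_k'=0$ if $b_{2k}$ is even. Apart from $\Psi$, there are no other equations.

The sequence $b_0,b_2,\ldots,b_{2M}$ starts even and ends odd. Let $P$ be the set of the $p$ indices $k$ at which it changes from even to odd. There are $p-1$ changes from odd to even, and each gives $\ell_k=\ell_k'=0$. The differences $\ell'_k-\ell_k$ form a Vandermonde system, which forces $u=0$. For $k\in P$ a cell $(b,k)$ is crossed, and by \eqref{eq:conic} the only condition is $\alpha_k=\beta_k^2$. For $k\notin P$, the line $\ell_k=0$ is intersected with the parabola if a cell is crossed, and with one of the two tangents otherwise. The intersection is transversal. It consists of both points $(\alpha_k,\beta_k)=(\delta^2,\pm\delta)$ in the first case, and of one of them in the second.

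Hence the system of the class splits into $2^{r-p}$ systems $\Pi_{P,\sigma}\cup\Psi$, and it has at least $2^{r-p}S$ simple solutions over $U$. Select that many. Over all classes, we have selected $2^{-p}N(M,B,p)S$ solutions.

\medskip\noindent\emph{Step 2: general position.} We change the constant terms of the forms $m_{b,j}$ slightly, independently for each $(b,j)$. We claim that this can be done so that, at every selected solution of every class:
\begin{enumerate}
\item[(a)] $m_{b,j}\neq0$, unless $m_{b,j}=0$ is one of the equations of the class;
\item[(b)] $\det Q_{b,k}\neq0$ if the paths use a horizontal side of the cell $(b,k)$ without crossing it.
\end{enumerate}
The selected solutions persist and these conditions are open. So it suffices to achieve them for one solution at a time, by an arbitrarily small change.

The four entries of the matrix of a crossed cell $(b,k)$ occur in no other equation of the class, because $b_{2k-2}\leq b<b_{2k}$. We change their constant terms so that the value of this matrix at the solution becomes a nearby singular matrix with nonzero entries. The solution does not move. The constant terms of the forms that do not occur in the system can be changed freely. This gives (a). In the situation of (b), we have $b_{2k-2}\leq b$ and $b_{2k-1}\geq b+2$ for the bottom side, or $b_{2k-1}<b<b_{2k}$ for the top side. In both cases no entry of $Q_{b,k}$ occurs in the system. This gives (b).

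\medskip\noindent\emph{Step 3: the bilinear equations.} Put $\theta(a,b)=a$ for odd $b$, and $\theta(a,b)=\lceil a/2\rceil$ for even $b$. With $x_0=1$ and a large parameter $t$, define
\[
F_a=\sum_{\substack{0\leq b\leq B\\ 0\leq a-b\leq2M}}t^{\theta(a,0)+\cdots+\theta(a,b-1)}\,x_b\,m_{b,a-b}\qquad(a\in[D]).
\]
Fix a path. Its step starting at $(b,j)$ is its $a$th step, where $a=b+j$. Let $a_b$ be the number of the step from column $b$ to column $b+1$. We substitute
\[
x_b=t^{-\theta(a_0,0)-\cdots-\theta(a_{b-1},b-1)}\,\xi_b.
\]
In $F_a$, the exponent of $t$ at $\xi_{b+1}$ minus that at $\xi_b$ is now $\theta(a,b)-\theta(a_b,b)$. For odd $b$, this difference vanishes only for $a=a_b$. For even $b$, step $a_b$ is a side of a cell $(b,k)$, and the difference vanishes exactly for $a\in\{b+2k-1,b+2k\}$. In all other cases it has the sign of $a-a_b$. In particular, the exponent is maximal in the column in which step $a$ starts. Divide $F_a$ by this power of $t$ and let $t\to\infty$. The limit equations are the following.
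\begin{enumerate}
\item[(i)] The two steps around a crossed cell give $Q_{b,k}(\xi_b,\xi_{b+1})^{\mathsf T}=0$.
\item[(ii)] Any other vertical step, starting at $(b,j)$, gives $\xi_bm_{b,j}=0$.
\item[(iii)] Any other horizontal step from an even column $b$ is the bottom or the top side of a cell $(b,k)$. It gives the vanishing of the first or the second entry of $Q_{b,k}(\xi_b,\xi_{b+1})^{\mathsf T}$, respectively.
\item[(iv)] A horizontal step starting at $(b,j)$ with $b$ odd gives $V+V'=0$. Here $V=\xi_bm_{b,j}$, unless the preceding step is the bottom side of a cell $(b-1,k)$, in which case $V$ is the second entry of $Q_{b-1,k}(\xi_{b-1},\xi_b)^{\mathsf T}$. Likewise $V'=\xi_{b+1}m_{b+1,j-1}$, unless the next step is the top side of a cell $(b+1,k)$, in which case $V'$ is the first entry of $Q_{b+1,k}(\xi_{b+1},\xi_{b+2})^{\mathsf T}$.
\end{enumerate}

We work near a selected solution of the class, with coordinates $\rho_b=\xi_{b+1}/\xi_b$. By (a), for even $b$ the equation (iii), or the first equation in (i), determines $\rho_b$ as a nonzero smooth function of $(\alpha,\beta,u)$. The second equation in (i) then becomes $\det Q_{b,k}=0$. The cells that appear in (iv) are not crossed, and the other entry of the corresponding vector vanishes by (iii). Hence (a) and (b) show that $V/\xi_b$ and $V'/\xi_{b+1}$ are nonzero. So (iv) determines $\rho_b$ as a nonzero smooth function for odd $b$ as well. The equations that remain are the system of the class. Thus each selected solution gives a simple solution of the limit system with all $\xi_b\neq0$, and it persists for large $t$.

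At this solution, $x_{b+1}/x_b$ has order $t^{-\theta(a_b,b)}$. These exponents determine step $a_b$ for odd $b$, and the cell of step $a_b$ for even $b$. If both horizontal sides of that cell are compatible with the steps from the odd columns, then the cell is crossed. So the exponents determine the class, and different classes give different solutions for large $t$. Finally, Steps 2 and 3 apply at once to the selected solutions of finitely many pairs $(\Psi,U)$.
\end{proof}

\begin{example}
For $M=p=B=1$, before Step 2 and up to scaling $x_1$, the equations are $\tau_1^++x_1\ell_1=\ell_1+x_1\tau_1^-=0$. Eliminating $x_1$ gives the parabola. For $M=p=1$ and $B=3$, there are four paths in two classes. The four bilinear equations define a curve with two branches whose projections are close to the parabola. If $\Psi$ is the equation of a secant line, we obtain four simple solutions. This is the B\'ezout number of the system on $\P^3\times\P^2$.
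\end{example}

In general, if $\Psi$ consists of $p$ affine equations in $(\alpha,\beta)$ and $S=2^p$, then Theorem~\ref{thm:encoding} gives $N(M,B,p)$ solutions, and the B\'ezout number is $\binom DB\leq2^D$. The next lemma shows that only a polynomial factor is lost for suitable $B$ and $p$.

\begin{lemma}\label{lem:paths}
There is a constant $c>0$ such that, for every $M$, one can choose an odd $B=2M+O(\sqrt M)$ and $p=\frac29M+O(\sqrt M)$ with $N(M,B,p)\geq c\,2^D/M$.
\end{lemma}
\begin{proof}
Let $b_0=0$, and let the $2M$ increments $b_j-b_{j-1}$ be independent, each equal to $l\geq0$ with probability $2^{-l-1}$. Every sequence ending at $B$ has probability $2^{-B-2M}=2^{-D-1}$. An increment has mean $1$ and variance $2$, and it is odd with probability $1/3$. Thus the number $\Phi$ of parity changes in $b_0,b_2,\ldots,b_{2M}$ is binomial with parameters $M$ and $4/9$. It is odd with probability $(1-9^{-M})/2\geq4/9$. In that case $b_{2M}$ is odd, and there are $(\Phi+1)/2$ changes from even to odd.

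By Chebyshev's inequality, each of the events $|b_{2M}-2M|>6\sqrt M$ and $|\Phi-\frac49M|>2\sqrt M$ has probability at most $1/9$. So, with probability at least $2/9$, neither occurs and $\Phi$ is odd. This leaves $O(M)$ possible pairs $(B,p)$, and we take the most likely one.
\end{proof}

\section{The maximal number of Nash equilibria}\label{sec:max}

From now on $n\geq3$. In Theorem~\ref{thm:encoding} we have no control over the set $P$. In Section~\ref{sec:signs} we therefore construct inequalities that can be satisfied with any set of parabolas. In Section~\ref{sec:player} we write the resulting equations in the form required by a game, and in Section~\ref{sec:all} we prove the main results.

\subsection{Positivity on all supports}\label{sec:signs}

For positive parameters $T_1,\ldots,T_M$, and for $a\in[d]$ and $k\in[M]$, define
\[
Y_a(\alpha,\beta)=1+\sum_{k=1}^M\left(T_k^{8a}\alpha_k-T_k^{4a+1}\beta_k\right),\qquad
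R_k(w)=T_k^2\Big(1+\sum_{a=1}^dT_k^{4a}w_a\Big).
\]
The forms $Y_a$ will be the unnormalized probabilities of a player, and the $w_a$ will be the slack variables. The zeros of $Y_a$ on a parabola come in adjacent pairs, which play the role of the double roots in the theory of cyclic polytopes \cite{Gale}. The parameters are chosen on successively larger scales.

\begin{lemma}\label{lem:signs}
Given $d$, $M$ and a finite set $H$ of positive numbers, one can choose $T_1,\ldots,T_M$ with the following property. For all $A\subseteq[d]$, $E\subseteq[M]$ and $h\in H^E$, the system
\begin{gather*}
\alpha_k=\beta_k^2\quad(k\in[M]),\qquad \beta_k=0\quad(k\notin E),\qquad Y_a=0\quad(a\in A),\\
\beta_kR_k(w)=h_k\quad(k\in E),\qquad w_a=0\quad(a\notin A)
\end{gather*}
has at least $2^{|A|}\binom{|E|}{|A|}$ simple solutions with $w_a>0$ for $a\in A$ and $Y_a>0$ for $a\notin A$.

If $|A|=|E|$, then the first line alone has at least $2^{|A|}$ simple solutions $(\alpha,\beta)$ with $Y_a>0$ for $a\notin A$.
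\end{lemma}
\begin{proof}
We eliminate $\alpha$ and the variables that are set to zero, and we use induction on $M$. For $M=0$, there is one solution if $A=\emptyset$, and nothing to prove otherwise. Suppose that $T_1,\ldots,T_{M-1}$ have been chosen, with corresponding forms $Y_a^\circ$. Write $T=T_M$, so that
\[
Y_a=Y_a^\circ+\varphi(T^{4a}\beta_M),\qquad\text{where }\varphi(y)=y^2-Ty.
\]
There are finitely many triples $(A,E,h)$, so it suffices to treat each of them for all large $T$. If $M\notin E$, the induction hypothesis applies directly. Assume that $M\in E$, and put $w_0=1$ and $c=\max(A\cup\{0\})$. We construct solutions of two kinds.

First, take a solution for $(A,E\setminus\{M\})$ and substitute $\beta_M=T^{-4c-2}u$. As $T\to\infty$, the term $\varphi(T^{4a}\beta_M)$ tends to zero for $a\leq c$, and $\beta_MR_M$ tends to $uw_c$. The limit system is the old system together with $uw_c=h_M$. It has a simple solution with $u>0$, which persists. For $a>c$ we have $T^{4a}\beta_M\geq T^2u$, and hence $Y_a\to+\infty$.

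Second, if $A\neq\emptyset$, take a solution for $(A\setminus\{c\},E\setminus\{M\})$. At this solution $Y_c^\circ>0$. For $s=\pm1$, substitute
\[
\beta_M=T^{-4c+s}u,\qquad w_c=T^{-2-s}v.
\]
Then $w_c\to0$, and $\varphi(T^{4a}\beta_M)\to0$ for $a<c$. So the old equations are recovered in the limit. Moreover,
\[
\beta_MR_M=uv+u\sum_{0\leq a<c}T^{4(a-c)+s+2}w_a\longrightarrow uv.
\]
The equation $Y_c=0$ reads $Y_c^\circ-u+T^{-2}u^2=0$ for $s=-1$. For $s=1$, after division by $T^2$, it reads $u^2-u+T^{-2}Y_c^\circ=0$. Thus the limit system has a simple solution with $u=Y_c^\circ$ or $u=1$, respectively, and with $v=h_M/u>0$. It persists for large $T$. For $a>c$ we have $T^{4a}\beta_M\geq T^3u$, and again $Y_a\to+\infty$.

In both cases the remaining inequalities are inherited from the old solution. The three substitutions give different orders of magnitude of $\beta_M$. Therefore the number of distinct solutions is at least
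\[
2^{|A|}\binom{|E|-1}{|A|}+2\cdot2^{|A|-1}\binom{|E|-1}{|A|-1}=2^{|A|}\binom{|E|}{|A|}.
\]

If $|A|=|E|$, then the first line is a square system in $(\alpha,\beta)$, and the Jacobian matrix of the whole system is block triangular. So both diagonal blocks are invertible at our solutions. Since the second line is affine in $w$, distinct solutions have distinct $(\alpha,\beta)$.
\end{proof}

\subsection{The equations of one player}\label{sec:player}

The equations $\beta_kR_k(w)=h_k$ cannot appear in a game system, since they involve both the variables and the slack variables of one player. We pass the information through the other players, in a way that again preserves the number of solutions.

Fix positive integers with $K\leq d$, $K\leq p\leq M$ and $p'\leq\min(M',M-K)$. We use the following variables.
\begin{itemize}
\item Player $1$ has $\alpha,\beta\in\R^M$ and the slack variables $w\in\R^d$. Player $2$ has $\alpha',\beta'\in\R^{M'}$.
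\item Each player $j\geq3$ has the non-leading coefficients of a monic univariate polynomial $f_j$. The degrees are as equal as possible and add up to $M-p'$. We write $f=\prod_{j\geq3} f_j$.
\item Each player $j\neq2$ has the non-leading coefficients of a monic univariate polynomial $g_j$. The degrees are as equal as possible and add up to $M-p$. We write $g=\prod_{j\neq2} g_j$.
\end{itemize}
Let $Y'_k(\alpha',\beta')$, for $k\in[M]$, be the forms $Y$ of Section~\ref{sec:signs} with $(M,M')$ in place of $(d,M)$. Consider the equations
\begin{align}
Y_a(\alpha,\beta)\,w_a&=0&&(a\in[d]),\label{eq:comp}\\
f(k)\,Y_k'(\alpha',\beta')&=\varepsilon R_k(w)&&(k\in[M]),\label{eq:rel}\\
\alpha_kf(k)-\varepsilon\beta_k+\eta\,g(k)&=0&&(k\in[M]).\label{eq:link}
\end{align}
After moving the constant term of $R_k$ to the left, the equations \eqref{eq:rel} can be assigned to player $1$. The equations \eqref{eq:link} can be assigned to player $2$.

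Let $U_K$ be the open set on which $Y_a+w_a>0$ for all $a$, and $w_a-Y_a$ is positive for $K$ indices $a$ and negative for the others. We denote by $\langle e\rangle_r$ the multinomial coefficient of the division of $e$ into $r$ parts that are as equal as possible.

\begin{proposition}\label{prop:player}
One can choose the parameters of $Y$, $Y'$ and $R$, and $\varepsilon,\eta,\delta>0$, with the following property. For all $(P,\sigma)$ and $(P',\sigma')$ with $|P|=p$ and $|P'|=p'$, the square system formed by \eqref{eq:comp}--\eqref{eq:link}, $\Pi_{P,\sigma}(\alpha,\beta)$ and $\Pi_{P',\sigma'}(\alpha',\beta')$ has at least
\[
S=2^{p+p'}\binom dK\binom pK\binom{M-K}{p'}\,\langle M-p'\rangle_{q-1}\,\langle M-p\rangle_q
\]
simple solutions in $U_K$.
\end{proposition}
\begin{proof}
We first choose the parameters of $Y'$ by Lemma~\ref{lem:signs}, with the set $\{1\}$ in the role of $H$. For all $P'\subseteq[M']$ and $Z\subseteq[M]$ of size $p'$, we obtain $2^{p'}$ simple solutions of
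\begin{equation}\label{eq:primed}
\alpha_l'=(\beta_l')^2\quad(l\in[M']),\qquad\beta_l'=0\quad(l\notin P'),\qquad Y_k'=0\quad(k\in Z)
\end{equation}
with $Y_k'>0$ for $k\notin Z$. Let $H$ be the finite set of all these positive values. We choose the parameters of $Y$ and $R$ by Lemma~\ref{lem:signs} for this set $H$. We will then choose $\varepsilon$, $\eta$ and $\delta$ sufficiently small, in this order. Since there are finitely many systems and simple solutions persist, we may begin by setting $\delta=0$.

We regard the non-leading coefficients of $f$ and $g$ themselves as unknowns, and we look for solutions at which each of $f$ and $g$ has only real and simple roots. Such a pair has $\langle M-p'\rangle_{q-1}\langle M-p\rangle_q$ factorizations of the required type. At each of them the multiplication maps are local diffeomorphisms, because the factors are coprime. This accounts for the last two factors of $S$.

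For $k\notin P$ we have $\alpha_k=\beta_k=0$, so for $\eta\neq0$ we may replace \eqref{eq:link} by $g(k)=0$. These equations give $g(t)=\prod_{k\notin P}(t-k)$. After this replacement we may set $\eta=0$. For $k\in P$, equation \eqref{eq:link} becomes
\begin{equation}\label{eq:factor}
\beta_k\,\bigl(\beta_kf(k)-\varepsilon\bigr)=0.
\end{equation}
For $\varepsilon>0$ the two factors never vanish together. So it suffices to choose one factor for each $k\in P$, and to find simple solutions of the resulting system.

Fix $Z\subseteq[M]$ with $|Z|=p'$, and $E\subseteq P\setminus Z$. In \eqref{eq:factor}, choose the second factor for $k\in E$, either factor for $k\in P\cap Z$, and the first factor otherwise. Since $f$ is monic of degree $M-p'$, the numbers $r_k=f(k)/\varepsilon$ for $k\notin Z$ are coordinates for $f$. In these coordinates $f(t)$ tends to $\prod_{k\notin Z}(t-k)$ as $\varepsilon\to0$. In particular, $f(k)$ tends to a nonzero constant for $k\in Z$. After dividing \eqref{eq:rel} by $\varepsilon$ for $k\notin Z$, the limits of \eqref{eq:rel} and of the chosen factors are equivalent to
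\begin{gather*}
Y_k'=0\quad(k\in Z),\qquad r_kY_k'=R_k(w)\quad(k\notin Z),\\
\beta_kr_k=1\quad(k\in E),\qquad\beta_k=0\quad(k\in P\setminus E).
\end{gather*}
Thus $(\alpha',\beta')$ satisfies \eqref{eq:primed}. Take one of the $2^{p'}$ solutions above, and write $h_k=Y_k'\in H$ for $k\notin Z$. Eliminating $r_k=R_k(w)/h_k$ leaves the equations $\beta_kR_k(w)=h_k$ for $k\in E$. Now apply Lemma~\ref{lem:signs} to each $A\subseteq[d]$ of size $K$. It gives $2^K\binom{|E|}{K}$ solutions. They lie in $U_K$, and they remain simple when we use the equations \eqref{eq:comp}, because only one factor of each $Y_aw_a$ vanishes.

All these solutions persist for small $\varepsilon>0$. They are distinct, since the roots of $f$ determine $Z$, the support of $\beta$ determines the chosen factors, and the support of $w$ is $A$. Their number is
\begin{align*}
2^{p'}\binom dK\sum_{Z}2^{|P\cap Z|}\sum_{E\subseteq P\setminus Z}2^K\binom{|E|}K
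&=2^{p+p'}\binom dK\sum_Z\binom{|P\setminus Z|}{K}\\
&=2^{p+p'}\binom dK\binom pK\binom{M-K}{p'}.
\end{align*}
The last equality counts the pairs formed by a $K$-subset of $P$ and a $p'$-subset of $[M]$ disjoint from it.
\end{proof}

\subsection{Sharpness of the upper bound}\label{sec:all}

It remains to encode the parabolas, and to distribute the equations so that exactly $d$ are assigned to each player. Put
\[
r=\left\lfloor\frac q2\right\rfloor,\qquad\lambda=\frac{9q}{2(q-1)},\qquad\lambda'=\frac{9(\lambda-1)}{2q},\qquad\gamma_n=2\lambda+\frac{2q}{r}(\lambda+\lambda').
\]
The construction uses about $\gamma_n$ equations for each unused strategy. We have $\gamma_3=126$. For $n\geq4$, the bounds $\lambda\leq\frac{27}4$, $\lambda'\leq\frac{69}8$ and $2q/r\leq6$ give $\gamma_n<106$. For $n\geq31$, the bounds $\lambda<4.66$, $\lambda'<0.55$ and $2q/r\leq\frac{62}{15}$ give $\gamma_n<31$.

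\begin{theorem}\label{thm:support}
Let $n\geq3$ and $0<\kappa<1/\gamma_n$, and put $K=\lfloor\kappa d\rfloor$. Then there is a constant $C$ such that, for all large $d$,
\[
d^{-C}\left(\binom dKq^{d-K}\right)^n\leq\mu_K(n,d)\leq C\left(\binom dKq^{d-K}\right)^n.
\]
\end{theorem}
\begin{proof}
The upper bound follows from Proposition~\ref{prop:upper}. For the lower bound, let $M=\lceil\lambda K\rceil$ and $M'=\lceil\lambda'K\rceil$. Choose $(B,p)$ and $(B',p')$ for $M$ and $M'$ by Lemma~\ref{lem:paths}, and let $D$ and $D'$ be the corresponding numbers of bilinear equations. With $\Delta=D+D'$, we have
\[
K=\frac{q-1}q\,p+O(\sqrt d),\quad p'=\frac{M-K}q+O(\sqrt d),\quad\Delta=4(M+M')+O(\sqrt d).
\]
In particular, Proposition~\ref{prop:player} applies for large $d$. By \eqref{eq:stirling},
\begin{gather*}
\binom pK\gtrsim\frac{q^p}{(q-1)^K},\qquad\binom{M-K}{p'}\gtrsim\frac{q^{M-K}}{(q-1)^{M-K-p'}},\\
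\langle M-p'\rangle_{q-1}\gtrsim(q-1)^{M-p'},\qquad\langle M-p\rangle_q\gtrsim q^{M-p}.
\end{gather*}
Hence the number $S$ in that proposition satisfies $S\gtrsim2^{p+p'}\binom dKq^{2M-K}$.

We apply Theorem~\ref{thm:encoding} twice. First we replace $\Pi_{P',\sigma'}$, simultaneously for all $(P,\sigma)$, and we give the new variables $u$ to player $2$ and the new variables $x$ to player $1$. Then we replace $\Pi_{P,\sigma}$, and we give the new variables $u$ to player $1$ and $x$ to player $2$. We obtain a single square system $\mathcal S_1$. It consists of \eqref{eq:comp}--\eqref{eq:link} and of $\Delta$ multi-affine equations that involve only players $1$ and $2$. By Lemma~\ref{lem:paths}, its number of simple solutions over $U_K$ is
\begin{equation}\label{eq:module}
\gtrsim\binom dKq^{2M-K}\,2^{\Delta}.
\end{equation}

From now on the players are numbered modulo $n$. Let $\mathcal S_i$ be a copy of $\mathcal S_1$ in new variables, with all players shifted by $i-1$. We take the union of these $n$ independent systems. To player $i$ we assign the $M$ equations \eqref{eq:rel} of $\mathcal S_i$ and the $M$ equations \eqref{eq:link} of $\mathcal S_{i-1}$.

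Next, divide the $\Delta$ bilinear equations of each copy, in the same way, into $r$ blocks whose sizes are as equal as possible. For $s\in[r]$, assign to player $i$ the $s$th block of $\mathcal S_{i+2s-1}$. Every block is assigned exactly once. The blocks of player $i$ involve the disjoint pairs of players $\{i+1,i+2\},\ldots,\{i+2r-1,i+2r\}$, none of which contains $i$. If $q$ is even, put $\Delta_0=0$. If $q$ is odd, put $\Delta_0=\lfloor\Delta/(2r)\rfloor$, and assign to player $i$ one more block, which sets $\Delta_0$ new variables of player $i+q$ equal to zero. We merge the blocks of player $i$ by Lemma~\ref{lem:merge}. Up to rounding, their relative sizes are $2/q$ for the pairs and $1/q$ for the additional block. By \eqref{eq:stirling}, the number of solutions is multiplied by
\begin{equation}\label{eq:merged}
\gtrsim(q/2)^{\Delta}\,q^{\Delta_0}.
\end{equation}

So far, $2M+\Delta+\Delta_0=\gamma_nK+O(\sqrt d)$ equations are assigned to each player. Since $\kappa\gamma_n<1$, the number $e=d-2M-\Delta-\Delta_0$ is positive and of order $d$. We assign to player $i$ another $e$ equations, each of which sets a new variable equal to zero. These variables are distributed as equally as possible among the players $i+1,\ldots,i+q$, in the same way for every $i$. Merging these $q$ blocks multiplies the number of solutions by $\gtrsim q^e$.

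The final system is square. It has $nd$ slack variables, $nd$ equations of the form \eqref{eq:comp}, and $d$ equations assigned to each player. So there are $nd$ variables besides the slack variables. The distribution of the variables is invariant under cyclic shifts, and hence each player has exactly $d$ of them. We have therefore constructed a game system \eqref{eq:gamesystem}. The solutions that we have found are admissible, and each player has exactly $K$ positive slack variables at each of them. By \eqref{eq:module} and \eqref{eq:merged}, their number is
\[
\gtrsim\left(\binom dKq^{2M-K}\,2^\Delta\,(q/2)^\Delta\,q^{\Delta_0}\,q^e\right)^n=\left(\binom dKq^{d-K}\right)^n.
\]
The statement follows from Lemma~\ref{lem:game}.
\end{proof}

The largest terms of the upper bound for $\mu(n,d)$ are those with $K$ close to $d/n$. For $n\geq31$, they lie in the range of Theorem~\ref{thm:support}.

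\begin{theorem}\label{thm:main}
For every $n\geq31$ there is a constant $C$ such that, for all large $d$,
\[
d^{-C}\,n^{nd}\;\leq\;\mu(n,d)\;\leq\;n^n\,n^{nd}.
\]
In particular, $\lim_{d\to\infty}\mu(n,d)^{1/(nd)}=n$.
\end{theorem}
\begin{proof}
The upper bound is Proposition~\ref{prop:upper}. Since $\gamma_n<31\leq n$, Theorem~\ref{thm:support} applies with $\kappa=1/n$. For $K=\lfloor d/n\rfloor$, the estimate \eqref{eq:stirling} gives $\binom dK\gtrsim n^K(n/q)^{d-K}$. Hence $\mu(n,d)\geq\mu_K(n,d)\gtrsim n^{nd}$.
\end{proof}

\begin{remark}\label{rem:two}
Neither theorem extends to two players. Keiding's bound \cite{Keiding} gives $\mu(2,d)=O((27/4)^{d/2})$, which is exponentially smaller than $4^d$. For $\mu_K(2,d)$, fix the support of the first player. The equilibria with this support give distinct vertices of a polyhedron in $\R^{d+1-K}$ defined by $d+1$ best response inequalities. By the Upper Bound Theorem \cite{McMullen}, their number is at most $\binom{\lceil(d+K)/2\rceil}{K}$ times a polynomial in $d$. For $K=\lfloor\kappa d\rfloor$ with $0<\kappa<1$, this is exponentially smaller than $\binom dK$. Theorem~\ref{thm:support} shows that, for small $\kappa$, a third player already removes this obstruction.
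\end{remark}

\begin{remark}
The hypothesis $n\geq31$ is used only to fit $\gamma_nd/n$ equations among the $d$ available ones, and we do not expect it to be optimal. It remains open whether $\mu(n,d)^{1/(nd)}$ tends to $n$ for $3\leq n\leq30$.
\end{remark}

\end{document}
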